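# A short proof of a nearly linear index gap for the systole function

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Chen proved that every critical point of the systole function on $\mathcal M_{g,n}$ has index at least $C\log\log(g+n)$. We give a short proof of a stronger bound, of order at least $(g+n)/\log(g+2)$. By Carathéodory's theorem, a critical surface of index $r$ is filled by at most $r+1$ systoles, and comparing their total length with the area finishes the proof. The resulting order of growth cannot be improved for closed surfaces, nor when $g=O(n)$.

## 1. Introduction

Let $\mathcal T_{g,n}$ and $\mathcal M_{g,n}$ be the Teichmüller and moduli spaces of complete finite-area hyperbolic surfaces of genus $g$ with $n$ cusps. We assume $3g-3+n\ge1$. This excludes only the thrice-punctured sphere, whose moduli space is a point. Put
$$m=2g-2+n,\qquad \bar n=\max(n,1).$$
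Every $X\in\mathcal T_{g,n}$ has area $2\pi m$. The *systoles* of $X$ are its shortest closed geodesics, and $\operatorname{sys}(X)$ is their length. Writing $\ell_\gamma$ for the length function of $\gamma$, Chen [C2] also defined the smoothed systole functions
$$\operatorname{sys}_T=-T\log\sum_{\gamma\text{ simple closed geodesic}}e^{-\ell_\gamma/T}.$$
As in his work, $T>0$ is taken sufficiently small for the given $(g,n)$.

**Theorem.** *If $X\in\mathcal M_{g,n}$ is a critical point of $\operatorname{sys}$ of index $r$, then*
$$r+1\ \ge\ \frac{\pi m}{\operatorname{sys}(X)}\ \ge\ \frac{\pi m}{4\operatorname{arcsinh}(\pi m/\bar n)}.$$

**Corollary.** *Every critical point in $\mathcal M_{g,n}$ of $\operatorname{sys}$ or of $\operatorname{sys}_T$ has index at least*
$$\frac{g+n}{26\,\log(2+g/\bar n)}.$$
*In particular the index is at least $\frac1{26}\log\log(g+n)$, and for each $k$ only finitely many $\mathcal M_{g,n}$ contain a critical point of index at most $k$.*

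### Previous results

The last sentence of the Corollary, with an unspecified constant, is the main theorem of Chen [C1, Theorems 1.1 and 1.2]. It is the best lower bound in terms of $(g,n)$ that I have seen stated. His proof raises the rank of a set of length gradients one unit at a time. It uses subsurface hulls and their essential closures, a rank-jump lemma proved with earthquakes, the intersection pattern of systoles, and Przytycki's bound on curves that pairwise meet at most once. Each step raises the number of curves required to the sixth power, which produces the double logarithm.

For closed surfaces, Anderson, Parlier and Pettet [APP] showed by a length–area argument that a filling set of systoles has at least $(\pi-o(1))g/\log g$ elements. Fanoni and Parlier [FP] treated surfaces with cusps. An, Ihringer and Irmer [AII, §1] remark, for closed surfaces, that a lemma of Schmutz Schaller [S2, Lemma 9] bounds the index below by the size of a minimal filling set of systoles, minus one. So for $n=0$ a bound of order $g/\log g$ can be assembled from the literature, although I have not seen this done. We use none of these results.

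In the other direction, Schmutz Schaller [S2] found critical points of index $2g-1$. Fortier Bourque [FB] found critical points of index $o(g)$ along a sequence of genera. Mathieu [M] recently constructed closed surfaces whose systoles fill and number only $O(g/\log g)$.

### What is new

The contribution is a short, complete proof of Chen's theorem for all $(g,n)$, which also gives the explicit nearly linear bound above. One application of Carathéodory's theorem replaces the whole induction on rank. We never have to prove that particular gradients are independent, count intersections, or bound the number of systoles from above. The three lemmas we need are known in substance, and we prove each in a few lines. Chen's auxiliary results on $j$-systems and his classification in low index are neither used nor reproved.

Section 4, which is not part of the proof, shows that the order of growth is sharp.

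## 2. Background

We use textbook hyperbolic geometry (see [B]), including Fenchel–Nielsen coordinates and the standard fact that systoles are simple when $(g,n)\ne(0,3)$. We also use **Carathéodory's theorem**: a point in the convex hull of a subset of an $r$-dimensional real vector space is a convex combination of at most $r+1$ points of that subset.

The following two results identify the index. They are also the starting point of [C1].

**(A)** (Akrout [A].) The function $\operatorname{sys}$ is a topological Morse function on $\mathcal T_{g,n}$. A point $X$ is critical if and only if $\sum a_\gamma\,d\ell_\gamma=0$ at $X$ for some numbers $a_\gamma>0$, where $\gamma$ runs over the systoles of $X$. Its index is then the dimension of the span of these $d\ell_\gamma$.

**(B)** (Chen [C2].) For small $T>0$, the critical points of $\operatorname{sys}_T$ in $\mathcal M_{g,n}$ are in index-preserving bijection with those of $\operatorname{sys}$.

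We use (B) only to transfer the conclusion to $\operatorname{sys}_T$. Our one other input is the classical convexity of length functions, on which (A) itself rests.

**(W)** (Wolpert [W1]; see also [W2].) For each closed geodesic $\gamma$, the Weil–Petersson Hessian of $\ell_\gamma$ is positive definite on $\mathcal T_{g,n}$.

A nonempty finite set of simple closed geodesics *fills* $X$ if every component of its complement is a disc or a once-punctured disc. If the set does not fill, then some simple closed geodesic $\delta$ is disjoint from or equal to each of its members. Indeed, some boundary circle of a regular neighbourhood of the union then bounds neither a disc nor a once-punctured disc, and we take $\delta$ to be its geodesic representative.

We write $\mathbb H=\{z=x+iy:y>0\}$ for the hyperbolic plane.

## 3. The proof

The first lemma is a form of an observation of Thurston [T].

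**Lemma 1.** *Let $\gamma_1,\dots,\gamma_k$ be simple closed geodesics on $X$, with $k\ge1$. If $\sum c_i\,d\ell_{\gamma_i}=0$ at $X$ with all $c_i>0$, then the $\gamma_i$ fill $X$.*

*Proof.* Suppose not, and choose a simple closed geodesic $\delta$ disjoint from or equal to each $\gamma_i$. Let $X_t$ be the Fenchel–Nielsen twist of $X$ along $\delta$. This path is a coordinate line, so its initial velocity $v$ is nonzero. The function $F=\sum c_i\ell_{\gamma_i}$ is constant along it. Since $dF=0$ at $X$, (W) gives
$$0=\frac{d^2}{dt^2}\Big|_{t=0}F(X_t)=\sum c_i\operatorname{Hess}\ell_{\gamma_i}(v,v)>0,$$
a contradiction. ∎

The second lemma is a length–area comparison, as in [APP] and [FP].

**Lemma 2.** *If distinct simple closed geodesics $\gamma_1,\dots,\gamma_k$ fill $X$, then $\sum\ell_{\gamma_i}(X)\ge\pi m$.*

*Proof.* The 1-form $\omega=dx/y$ on $\mathbb H$ has norm $1$, and $d\omega$ is the area form. A complementary disc $R$ lifts to a polygon in $\mathbb H$, so Stokes' theorem gives
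$$\operatorname{area}(R)=\int_{\partial R}\omega\le\operatorname{perimeter}(R).$$
A complementary once-punctured disc lifts to $\mathbb H/\langle z\mapsto z+1\rangle$, with the cusp at $y=\infty$. The form $\omega$ descends to this quotient. The same inequality follows by truncating at the horocycle $y=h$, whose length $1/h$ tends to $0$. Summing over all complementary regions gives $2\pi m\le2\sum\ell_{\gamma_i}(X)$. ∎

The third lemma is the usual area bound on the systole. For $n\ge1$ it is a variant of a bound of Schmutz [S1].

**Lemma 3.** *Let $L=\operatorname{sys}(X)$. Then $\sinh(L/4)\le\sqrt{g-1}$ if $n=0$, and $\sinh(L/4)\le\pi m/n$ if $n\ge1$. In both cases $L\le4\operatorname{arcsinh}(\pi m/\bar n)$.*

*Proof.* If $n=0$, an open disc of radius $L/2$ embeds in $X$, so $4\pi\sinh^2(L/4)\le4\pi(g-1)$.

Let $n\ge1$. Write $X=\mathbb H/\Gamma$ and $a=2\sinh(L/4)$. Every hyperbolic element of $\Gamma$ has absolute trace at least $2\cosh(L/2)=2+a^2$. At each parabolic fixed point $p$, let $H_p$ be the open horoball whose quotient by the stabilizer of $p$ has area $a$.

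We claim that these horoballs are pairwise disjoint. Given two of them, conjugate $\Gamma$ so that they are based at $\infty$ and $0$. After a further conjugation by a dilation, the two stabilizers are generated by
$$\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\t&1\end{pmatrix}$$
with the same $t>0$. The product of these matrices has trace $2+t^2>2$, so $t\ge a$. Hence $H_\infty=\{y>t/a\}$ lies in $\{|z|>1\}$. Its image under $z\mapsto-1/z$ is $H_0$, which therefore lies in $\{|z|<1\}$. This proves the claim.

The horoballs thus project to $n$ disjoint cusp neighbourhoods, each of area $a$. So $na\le2\pi m$. ∎

**Proof of the Theorem.** By (A), the differentials $d\ell_\gamma$ of the systoles span a space of dimension $r$, and $0$ lies in their convex hull. By Carathéodory's theorem there are distinct systoles $\gamma_1,\dots,\gamma_k$, with $1\le k\le r+1$, and numbers $c_i>0$ such that $\sum c_i\,d\ell_{\gamma_i}=0$. These systoles fill $X$ by Lemma 1. By Lemma 2,
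$$(r+1)\operatorname{sys}(X)\ \ge\ k\operatorname{sys}(X)\ \ge\ \pi m.$$
Lemma 3 gives the second inequality. ∎

**Proof of the Corollary.** By (B) it suffices to treat $\operatorname{sys}$. The length of a systole is a Fenchel–Nielsen coordinate, so its differential is nonzero. Hence $r\ge1$, and $r\ge(r+1)/2$. The assumption $3g+n\ge4$ gives $m\ge(g+n)/2$.

Put $u=2+g/\bar n\ge2$. Then $m/\bar n\le2u$, so
$$\operatorname{arcsinh}(\pi m/\bar n)\le\log(4\pi u+1)\le\log(16u)\le5\log u.$$
The Theorem now gives
$$r\ \ge\ \frac{\pi(g+n)}{80\log u}\ \ge\ \frac{g+n}{26\log u}.$$
Finally $g+n\ge2$, so $\log u\le\log(g+n+2)\le\sqrt{g+n}$. Therefore $26\,r\ge\sqrt{g+n}\ge\log\log(g+n)$. ∎

## 4. Sharpness

If $g\le Kn$ for a fixed $K$, the Corollary is linear in $g+n$. So is the trivial upper bound $\dim\mathcal T_{g,n}=6g-6+2n$. In this range every critical point has index comparable to the dimension.

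For closed surfaces, let $\iota(g)$ be the least index of a critical point of $\operatorname{sys}$ on $\mathcal M_{g,0}$.

**Proposition.** $\displaystyle\ \pi\le\liminf_{g\to\infty}\frac{\iota(g)\log g}{g}<\infty.$

*Proof.* The Theorem and the case $n=0$ of Lemma 3 give
$$\iota(g)+1\ge\frac{\pi(g-1)}{2\operatorname{arcsinh}\sqrt{g-1}}\sim\frac{\pi g}{\log g}.$$

For the upper bound we quote two facts about the genus two surface $S$ tiled by four regular right-angled hexagons.

* The surface $S$ has six systoles $\sigma_1,\dots,\sigma_6$ and is a critical point of $\operatorname{sys}$ ([S2]; see also [FB, §§4 and 6]).
* There are Galois coverings $p\colon Y\to S$, with $Y$ of arbitrarily large genus $g$, such that the systoles of $Y$ are exactly the components of the $p^{-1}(\sigma_i)$ and number $O(g/\log g)$. These are the surfaces $S(n)$ in Mathieu's preprint [M].

By (A), the index of a critical point is at most its number of systoles. It therefore suffices to show that $Y$ is critical, which we do by averaging, as in [FB, §6].

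Choose $a_i>0$ with $\sum a_i\,d\ell_{\sigma_i}=0$ at $S$. Let $D$ be the deck group of $p$, and consider the $D$-invariant function
$$F=\sum_{i=1}^6a_i\sum_{\gamma\subset p^{-1}(\sigma_i)}\ell_\gamma$$
on $\mathcal T_{g,0}$. On hyperbolic structures lifted by $p$ it equals $|D|\sum a_i\ell_{\sigma_i}$. Every $D$-invariant tangent vector at $Y$ is the lift of a tangent vector at $S$, so $dF$ vanishes on it. Averaging an arbitrary tangent vector $v$ over $D$ does not change $dF(v)$. Hence $dF=0$ at $Y$, and $Y$ is critical by (A). ∎

We do not claim that $\iota(g)=O(g/\log g)$ holds along all genera.
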